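\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{tikz}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Heegaard splittings without the graphic]{Medium distance Heegaard splittings without the graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Johnson's theorem that the mapping class group of a Heegaard splitting of distance greater than three injects into the mapping class group of the 3-manifold. One-parameter families of Rubinstein--Scharlemann graphics are replaced by a Morse function on a single surface and a compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable 3-manifold. A \textit{Heegaard splitting} $(\Sigma, H^-, H^+)$ expresses $M$ as the union of two handlebodies that meet along their common boundary $\Sigma$. Its \textit{mapping class group} $Mod(M,\Sigma)$ consists of the diffeomorphisms of $M$ that preserve $\Sigma$, up to isotopy through such maps. They may reverse orientation or exchange the handlebodies. Forgetting $\Sigma$ gives a homomorphism $i : Mod(M,\Sigma) \to Mod(M)$.

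Two isotopy classes of essential simple closed curves in $\Sigma$ are adjacent in the \textit{curve complex} $C(\Sigma)$ if they have disjoint representatives. A \textit{meridian} of $H^\pm$ is an essential curve that bounds a disk in $H^\pm$. The \textit{Hempel distance} $d(\Sigma)$ is the length of a shortest edge path from a meridian of $H^-$ to a meridian of $H^+$. We give a new proof of the following:

\begin{Thm}[Johnson~\cite{medium}]
\label{mainthm}
Suppose $\Sigma$ has genus $k > 1$. When $d(\Sigma) > 3$, the homomorphism $i$ is injective and $Mod(M,\Sigma)$ is finite. When $d(\Sigma) > 2k$, it is an isomorphism.
\end{Thm}

Namazi~\cite{namazi} had proved finiteness when the distance exceeds a constant depending on $k$. Open books give splittings of distance two for which $i$ is not injective~\cite{jr}. Iguchi and Koda~\cite{ik} carried Johnson's method over to bridge decompositions. A preprint of Zou~\cite{zou} announces finiteness at distance three, using the Nielsen--Thurston classification and results on extending surface maps over handlebodies. We have not been able to verify its Lemma~2.2, and we make no use of it.

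The substance of Theorem~\ref{mainthm} is the injectivity. As in~\cite{medium}, the other two assertions then follow from geometrization and a theorem of Scharlemann and Tomova, and there is a consequence for the curve complex:

\begin{Coro}[Johnson~\cite{medium}]
\label{coro}
If $d(\Sigma) > 3$ then only finitely many automorphisms of $C(\Sigma)$ preserve both the set of meridians of $H^-$ and the set of meridians of $H^+$.
\end{Coro}

Johnson compares a fixed sweep-out with a moving one by means of the Rubinstein--Scharlemann graphic~\cite{rs}. This requires the theory of stable maps from $M$ to the plane~\cite{ks} and a list of the degenerations that occur in a one-parameter family of graphics~\cite[Lemma 25]{flip}. The distance bound is read off at a moment when two vertices of the graphic have the same height.

We keep his outline. The notion of spanning (from~\cite{flip}), the idea of carrying a projection along the isotopy, and the shape of the final path of length three are all his. What is new is that we construct the decisive configuration, instead of finding it in a generic family. In a thin slab, the tangencies between a surface and the levels of a sweep-out are of two kinds, and by tilting the levels one can cross the two kinds independently. (This is a version of the classical device for reordering critical values~\cite[\S 4]{milnor}.) The graphic is thereby replaced by a rectangular grid, and an extremal cell of the grid gives the curves we need. No stable maps or Cerf theory appear, and the isotopy is never perturbed. The only general position we use is Sard's theorem and the density of Morse functions on a surface.

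Section~\ref{sheetsect} fixes notation. Section~\ref{spansect} defines spanning surfaces and states two lemmas about them. The first is proved in Section~\ref{marksect}. The second is proved in Section~\ref{limitsect}, using the tilting construction of Section~\ref{tiltsect}. Section~\ref{mainsect} deduces Theorem~\ref{mainthm} and Corollary~\ref{coro}.

\section{Sweep-outs and sheets}
\label{sheetsect}

We work in the smooth category. Choose a spine $K^\pm$ for $H^\pm$ that is a wedge of $k$ loops, whose edges leave the vertex in directions spanning the tangent space of $M$. Then no smooth surface contains $K^-$ or $K^+$.

Identify the complement of the spines with $\Sigma \times (-1,1)$ in the usual way, so that $\Sigma = \Sigma \times \{0\}$ and the \textit{levels} $\Sigma_t = \Sigma \times \{t\}$ bound thinner and thinner tubes around $K^\pm$ as $t \to \pm 1$. Let $\pi$ and $f$ be the projections to $\Sigma$ and $(-1,1)$. Setting $f = \pm 1$ on $K^\pm$ extends $f$ to a continuous function on $M$, the \textit{sweep-out}.

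A \textit{sheet} is the graph of a smooth function $\Sigma \to (-1,1)$. We write $S < S'$ when the sheet $S$ lies strictly below $S'$. Every sheet is identified with $\Sigma$ by $\pi$, so we may speak of essential curves and meridians in a sheet. A compact subset of a sheet is \textit{small} if it lies in an open disk. For example, a finite union of disjoint closed disks is small.

The letter $T$ will always denote a surface that is parametrized by an embedding $\iota : \Sigma \to M$ and separates $M$ into two compact \textit{sides}, labeled $V^-$ and $V^+$. Such surfaces are topologized by the $C^1$ topology on embeddings, with the labels varying continuously.

\begin{Def}
A sheet is \textit{mostly in} one side of $T$ if its intersection with the other side is small. If it is mostly in neither side then $T$ \textit{cuts} it.
\end{Def}

Suppose a sheet $S$ is transverse to $T$ and all the curves of $S \cap T$ are inessential in $S$. They bound disks in $S$, and the outermost of these disks are disjoint. The rest of $S$ is connected, so $S$ is mostly in exactly one side. Hence $T$ cuts a transverse sheet $S$ if and only if some curve of $S \cap T$ is essential in $S$.

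\section{Spanning surfaces}
\label{spansect}

\begin{Def}
The surface $T$ is \textit{low} if some level is mostly in $V^+$, and \textit{high} if some level is mostly in $V^-$. It is \textit{spanning} if it is both low and high.
\end{Def}

A level that is mostly in one side remains so when the level and the surface are moved slightly. Thus the three conditions are open, and by Sard's theorem the levels in the definition can be taken transverse to $T$. The conditions are also monotone: if $T$ is low then so is any surface whose negative side is contained in $V^-$, and if $T$ is high then so is any surface whose positive side is contained in $V^+$.

Injectivity will follow from the next two lemmas.

\begin{Lem}
\label{marklem}
One can assign to each spanning surface a homotopy class of maps $\Sigma \to \Sigma$, called its marking, in a locally constant way. If $\iota(\Sigma) = \Sigma$ then the surface is spanning and its marking is the class of $\iota$.
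\end{Lem}

\begin{Lem}
\label{limitlem}
If some limit of spanning surfaces is neither low nor high then $d(\Sigma) \leq 3$.
\end{Lem}

\section{Markings}
\label{marksect}

\begin{Lem}
\label{corelem}
Let $S^- < S^+$ be sheets that are transverse to $T$ and mostly in opposite sides. Then $T \setminus (S^- \cup S^+)$ has exactly one non-planar component $C$, which we call the core. Moreover:
\begin{enumerate}
\item The core lies between the two sheets, $T \setminus C$ is a union of disks, and $\pi|_C$ extends to a homotopy equivalence $T \to \Sigma$.
\item Let $x \subset T$ be an essential curve in a sheet $S$. If $S^- < S < S^+$ then $x \subset C$. If $S > S^+$ then $x$ is a meridian of $H^+$, and if $S < S^-$ then it is a meridian of $H^-$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take the part of $T$ between the sheets and cap each boundary curve with the disk that it bounds in its sheet. This gives a map of a closed orientable surface into $\Sigma \times (-1,1)$. One of the two sheets is mostly in $V^-$ and the other is not, so the part of $V^-$ between them is a mod 2 homology from the capped surface to a single sheet. Hence some capped component $\widehat C$ projects to $\Sigma$ with nonzero degree.

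The genus of $\widehat C$ is at most $k$, so this projection is a homotopy equivalence. (The image of $\pi_1(\widehat C)$ corresponds to a finite cover of $\Sigma$ of genus at most $k$, which must be the trivial cover, and surface groups are Hopfian.) Thus the uncapped component $C$ carries all the genus of $T$. Its complement is a union of disks, and (1) follows.

Every other component is planar, and its boundary curves bound disks in the sheets. So a loop in such a component is null-homotopic in $\Sigma \times (-1,1)$ if the component lies between the sheets, in $M \setminus K^- \simeq H^+$ if it lies above them, and in $M \setminus K^+ \simeq H^-$ if it lies below them. With Dehn's lemma, this gives (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{marklem}]
Choose two transverse levels that are mostly in opposite sides of $T$, and compose $\iota$ with the homotopy equivalence of Lemma~\ref{corelem}. Since $\pi_2(\Sigma) = 0$, the resulting class is determined by the restriction of $\pi$ to the core.

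Given a second pair of levels, list the levels of both pairs in order of height. Two consecutive ones are mostly in opposite sides, and their core is contained in the cores of both pairs. So the class does not depend on the choice. If $T$ is moved slightly, the same levels can be used and the core moves by a small isotopy, so the class is locally constant. If $T = \Sigma$, use the levels $\Sigma_{\pm 1/2}$, for which the core is all of $T$.
\end{proof}

\section{Tilting}
\label{tiltsect}

Call $T$ \textit{Morse} if, away from the spines, the critical points of $f|_T$ are nondegenerate and have distinct values. Morse surfaces are dense.

\begin{Lem}
\label{tiltlem}
Given a surface $T_*$ and a height $t_* \in (-1,1)$, there is a $\delta > 0$ such that the following holds for every Morse surface $T$ close enough to $T_*$.

Let $t_1 < a < t_2$ be heights within $\delta$ of $t_*$ whose levels are transverse to $T$. Suppose that $T$ cuts $\Sigma_{t_1}$ and $\Sigma_{t_2}$, but not $\Sigma_a$. Then there are sheets
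$$\Sigma_{t_1} < S' < S < S'' < \Sigma_{t_2},$$
transverse to $T$, such that $S$ is mostly in the same side as $\Sigma_a$, and $T \cap S'$ and $T \cap S''$ contain essential curves whose projections can be isotoped to cross at most once.
\end{Lem}

\begin{proof}
By symmetry we may assume that $\Sigma_a$ is mostly in $V^+$. At a point where $T_*$ is tangent to $\Sigma_{t_*}$, the negative side of $T_*$ lies locally either below or above $T_*$. The two kinds of tangency project to disjoint compact subsets of $\Sigma$. Choose a smooth function $\rho : \Sigma \to [0,1]$ equal to $1$ near the first set and to $0$ near the second, and let
$$S(\xi,\eta) = \text{the graph of } \xi\rho + \eta(1-\rho).$$
Note that $S(t,t) = \Sigma_t$, and that increasing both parameters gives a strictly higher sheet.

If $T$ is close to $T_*$ and $\xi,\eta$ are close to $t_*$, then every tangency of $T$ with $S(\xi,\eta)$ is close to a tangency of $T_*$ with $\Sigma_{t_*}$, by compactness. We can therefore choose $\delta$ and a neighborhood of $T_*$ so that each such tangency is of one of two kinds:
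\begin{itemize}
\item it lies over the interior of $\{\rho = 1\}$, with $V^-$ below $T$; or
\item it lies over the interior of $\{\rho = 0\}$, with $V^-$ above $T$.
\end{itemize}
In both cases the sheet is horizontal near the tangency, which is thus a critical point of $f|_T$. Its value is $\xi$ in the first case and $\eta$ in the second. Hence the parameters for which $S(\xi,\eta)$ is not transverse to $T$ form a finite grid in the square $[t_1,t_2]^2$, with one vertical or horizontal line for each critical point. See Figure~\ref{gridfig}.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\fill[black!15] (1,0)--(1,1)--(2,1)--(2,3)--(4,3)--(4,4)--(5,4)--(5,0)--cycle;
\draw (0,0) grid (5,5);
\node at (2.5,2.5) {$S$};
\node at (1.5,2.5) {$S'$};
\node at (2.5,3.5) {$S''$};
\fill (2,3) circle (3pt);
\node[below] at (2.5,0) {$\xi$};
\node[left] at (0,2.5) {$\eta$};
\end{tikzpicture}
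\caption{The grid, with the small cells shaded.}
\label{gridfig}
\end{center}
\end{figure}

Within a cell of the grid, the subsurface $A(\xi,\eta) = \pi(S(\xi,\eta) \cap V^-)$ changes only by isotopy. Near a critical point, $T$ is the graph of a Morse function $h$, and $A(\xi,\eta)$ is $\{h \geq \xi\}$ for the first kind and $\{h \leq \eta\}$ for the second. So it gains one handle when we step one cell to the left or one cell up.

Call a cell \textit{small} if its subsurface is small. The cell containing $(a,a)$ is small. The cells containing $(t_1,t_1)$ and $(t_2,t_2)$ are not, and therefore neither is any cell in the left column or the top row. Starting from $(a,a)$, step left or up into small cells for as long as possible. We arrive at a small cell whose left and upper neighbors exist and are not small. Choose $S$ from this cell, $S'$ from its left neighbor and $S''$ from its upper neighbor, with parameters in $(t_1,t_2)$ that both increase from $S'$ to $S$ to $S''$.

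The sheet at the upper left corner of our cell has exactly two tangencies with $T$, and they lie over distinct points of $\Sigma$. So if $A$ is the subsurface for $S$, then up to isotopy the subsurfaces for $S'$ and $S''$ are $A \cup e'$ and $A \cup e''$, where the handles $e'$ and $e''$ are \emph{disjoint}.

Since $A$ is small, it lies in the union $\Delta$ of the outermost disks bounded by curves of $\partial A$. A handle attached to $A$ lies either inside or outside $\Delta$. The result is again small unless the handle is a band outside $\Delta$ that forms an essential annulus with one disk of $\Delta$. So both $e'$ and $e''$ are such bands. The boundary curves of the two annuli are isotopic to projections of curves in $T \cap S'$ and $T \cap S''$, respectively. The annuli are disjoint or meet in a single disk, so their center curves can be drawn to cross at most once.
\end{proof}

\section{Limits}
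\label{limitsect}

\begin{proof}[Proof of Lemma~\ref{limitlem}]
Let $T_n \to T_*$, where each $T_n$ is spanning and $T_*$ cuts every level. Since spanning is an open condition, we may assume that each $T_n$ is Morse. Any fixed level transverse to $T_*$ is transverse to $T_n$, and cut by it, for all large $n$.

Choose heights $b_n < a_n$ whose levels are transverse to $T_n$ and mostly in opposite sides. Then $T_n$ cuts a transverse level at some height $c_n \in (b_n,a_n)$. For otherwise there would be two transverse levels, mostly in opposite sides, with at most one critical point between them. The part of $T_n$ between these would be planar, contrary to Lemma~\ref{corelem}.

Since $T_*$ contains neither spine, there are closed balls $B^\pm$ that miss $T_*$ and are centered at interior points of edges of $K^\pm$. They also miss $T_n$ for large $n$. Choose $\tau \in (0,1)$ so that $\Sigma_{\pm\tau}$ are transverse to $T_*$ and, for every $t \geq \tau$, the level $\Sigma_{\pm t}$ contains a meridian of $H^\pm$ lying in $B^\pm$. A level at height at most $-\tau$ can only be mostly in the side of $T_n$ that contains $B^-$, so $a_n > -\tau$. Likewise $b_n < \tau$. Pass to a subsequence so that $a_n \to a \in (-1,1]$ and $b_n \to b \in [-1,1)$.

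We claim that for large $n$ there are a sheet $S^+$ and a curve $x^+ \subset T_n$ with these properties:
\begin{itemize}
\item $S^+$ is transverse to $T_n$ and mostly in the same side as $\Sigma_{a_n}$;
\item $x^+$ is an essential curve in a transverse sheet that lies below $S^+$ and is equal to or above $\Sigma_{c_n}$;
\item $\pi(x^+)$ is disjoint from a meridian of $H^+$.
\end{itemize}

If $a = 1$, let $S^+ = \Sigma_{a_n}$. The level at height $\max(c_n,\tau)$ is cut by $T_n$, so it contains an essential curve $x^+ \subset T_n$. This curve misses the meridian in $B^+$.

If $a < 1$, take $\delta$ from Lemma~\ref{tiltlem} for $t_* = a$, and decrease it so that the levels $\Sigma_{a \pm \delta}$ are transverse to $T_*$. For large $n$, that lemma applies to $T_n$ and the heights
$$\max(c_n, a-\delta) < a_n < a + \delta.$$
Let $S^+$ be the middle sheet that it provides, and let $x^+$ and $y$ be the essential curves in the lower and upper sheets. By Lemma~\ref{corelem}(2), applied to $\Sigma_{b_n} < S^+$, the curve $y$ is a meridian of $H^+$. If $\pi(x^+)$ and $\pi(y)$ can be made disjoint then the claim holds. Otherwise they can be made to cross once. The boundary of a regular neighborhood of their union is then a band sum of two copies of $\pi(y)$, and it is essential because $k > 1$. It is therefore a meridian disjoint from $\pi(x^+)$. This proves the claim.

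The same argument, turned upside down, gives a sheet $S^-$ and a curve $x^-$ on or below $\Sigma_{c_n}$ whose projection is disjoint from a meridian of $H^-$. The curves $x^-$ and $x^+$ are disjoint or equal. By Lemma~\ref{corelem}, applied to $S^- < S^+$, they both lie in the core, where $\pi$ agrees with a homotopy equivalence $T_n \to \Sigma$. This map is homotopic to a homeomorphism, so $\pi(x^-)$ and $\pi(x^+)$ can be isotoped to be disjoint. Thus $d(\Sigma) \leq 3$.
\end{proof}

\section{Proof of the Main Theorem}
\label{mainsect}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose $d(\Sigma) > 3$. Let $\phi$ be a diffeomorphism that preserves $\Sigma$, and let $\{\Phi_r\}$, $r \in [0,1]$, be any isotopy of $M$ from the identity to $\phi$. For $s \in (-1,1)$, let $T_{r,s}$ be the surface parametrized by $z \mapsto \Phi_r(z,s)$, with sides
$$V^-_{r,s} = \Phi_r(f^{-1}[-1,s]), \qquad V^+_{r,s} = \Phi_r(f^{-1}[s,1]).$$
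Let $R$ be the set of $r$ for which some $T_{r,s}$ is spanning. It is open and contains $0$. We will show that it is closed.

Suppose that $T_{r_n,s_n}$ is spanning and $r_n \to r \notin R$. By Sard's theorem, some level meets the graph $\Phi_r(K^-)$ in a finite set, and hence meets a neighborhood of it in a small set. So $T_{r,s}$ is low for $s$ near $-1$. Similarly, it is high for $s$ near $1$. The low values of $s$ and the high values of $s$ thus form disjoint, nonempty, open subsets of $(-1,1)$, so some $T_{r,s}$ is neither low nor high.

Given a small $\epsilon > 0$, for large $n$ we have
$$V^-_{r,s} \subset V^-_{r_n,s+\epsilon} \quad \text{and} \quad V^+_{r,s} \subset V^+_{r_n,s-\epsilon}.$$
By monotonicity, $T_{r,s}$ would be low if $s_n \geq s + \epsilon$, and high if $s_n \leq s - \epsilon$. Hence $s_n \to s$, and $T_{r,s}$ is a limit of spanning surfaces. This contradicts Lemma~\ref{limitlem}, so $R = [0,1]$.

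For each $r$, monotonicity implies that the values of $s$ for which $T_{r,s}$ is spanning form an interval. By Lemma~\ref{marklem}, these surfaces have a common marking, and this marking is locally constant in $r$. It is the identity for $T_{0,0}$ and $\phi|_\Sigma$ for $T_{1,0}$. Thus $\phi|_\Sigma$ is homotopic, and so isotopic, to the identity. In particular $\phi$ preserves the orientations of both $\Sigma$ and $M$, so it preserves each handlebody. A diffeomorphism of a handlebody that fixes the boundary is isotopic to the identity relative to the boundary. Therefore $\phi$ is trivial in $Mod(M,\Sigma)$, and $i$ is injective.

A closed orientable 3-manifold with a splitting of distance at least three is irreducible~\cite{haken}, atoroidal and not Seifert fibered~\cite{hempel, thompson}. So $M$ is hyperbolic, by geometrization. The mapping class group of a closed hyperbolic 3-manifold is finite, by Mostow rigidity and~\cite{gmt}. Since $i$ is injective, $Mod(M,\Sigma)$ is finite too.

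Finally, suppose $d(\Sigma) > 2k$. Then $d(\Sigma) > 3$, so $i$ is injective. Scharlemann and Tomova~\cite{st} proved that if $P$ and $Q$ are Heegaard surfaces of a closed, orientable, irreducible 3-manifold and $d(P)$ exceeds twice the genus of $Q$, then $Q$ is isotopic to $P$ or to a stabilization of $P$. For any diffeomorphism $\psi$ of $M$, the surface $\psi(\Sigma)$ has genus $k$, so it is isotopic to $\Sigma$. Hence $\psi$ is isotopic to a map that preserves $\Sigma$, and $i$ is onto.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Each automorphism of $C(\Sigma)$ is induced by a diffeomorphism of $\Sigma$~\cite{ivanov, luo}. If this diffeomorphism preserves both sets of meridians, it extends over both handlebodies. The group in question is therefore a quotient of a subgroup of the finite group $Mod(M,\Sigma)$.
\end{proof}

\end{document}
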